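\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\KL}{\mathrm{KL}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[theo]{Assumption}

\begin{document}

\centerline{\huge\bf The matching complexity of}
\medskip
\centerline{\huge\bf It\^o processes}
\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.} We find the exact asymptotics of the Wasserstein distance between the law of an It\^o process and the empirical measure of $n$ independent copies, for the supremum norm and for all $L^q[0,1]$-norms. The same limit governs bipartite matching and the travelling salesman problem. No regularity or ellipticity of the coefficients is needed. In $L^2[0,1]$ the limit is explicit, and for the Wiener process it equals $4\sqrt\pi/\Gamma(1/4)^2$. The proof rests on a version of Dereich's decoupling method that preserves both marginals of a coupling.
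\par}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This article is about random matching problems whose points are paths. Let $\mu$ be a probability measure on a separable Banach space $(E,\|\cdot\|)$. Let $X^{(i)},Y^{(i)}$ $(i\in\IN)$ be independent with law $\mu$, and put $\mu_n=\frac1n\sum_{i\le n}\delta_{X^{(i)}}$. For fixed $p\ge1$, the symbol $T_n$ stands for any one of the three random variables
\begin{gather*}
\cW_p(\mu_n,\mu),\qquad
\min_{\phi}\Bigl(\frac1n\sum_{i=1}^n\|X^{(i)}-Y^{(\phi(i))}\|^p\Bigr)^{1/p},\\
\min_{\phi\text{ an $n$-cycle}}\Bigl(\frac1n\sum_{i=1}^n\|X^{(i)}-X^{(\phi(i))}\|^p\Bigr)^{1/p}.
\end{gather*}
Here $\cW_p$ is the Wasserstein distance and $\phi$ is a permutation. These are the \emph{error of the empirical measure}, the \emph{bipartite matching cost} and the \emph{travelling salesman cost}. We ask whether $T_n$ converges after normalization, and to which limit.

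In finite dimensions the question goes back to \cite{BHH59}, who proved convergence for the travelling salesman problem. For matching on the cube in dimension at least three, convergence is due to \cite{BB13}, \cite{DSS13} and \cite{GT21}. These results do not identify the constants. For quadratic matching in the plane the constant was computed by \cite{AST19}. \cite{Tal92} studied the regime of large dimension.

For measures on function spaces, the available results concern the order of magnitude. \cite{BLG14} estimated $\cW_2(\mu_n,\mu)$ for Gaussian $\mu$ by means of the small ball function, and \cite{Lei20} obtained rates under moment conditions. Recently, \cite{HY26} established the rate $(\log n)^{-1/2}$ for a large class of It\^o processes. To our knowledge, it has remained open whether $\sqrt{\log n}\,T_n$ converges, even for the Wiener measure.

We write $f\sim g$ if $f/g\to1$, and $f\lesssim g$ if $\limsup f/g\le1$.

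More is known when the $n$ atoms and their weights may be optimized, which is the quantization problem. Exact asymptotics were found by \cite{LP04} for Gaussian measures on Hilbert spaces, by \cite{DS06} for fractional Brownian motion, and by \cite{Der04} for diffusions with a scalar diffusion coefficient under the supremum norm. \cite{DL05} treat random atoms with optimized weights. These quantities bound $\cW_p(\mu_n,\mu)$ from below, but they ignore the requirement that every sample point receive the same mass.

We now describe our setting. Let $W$ be a $d$-dimensional Wiener process on a filtered probability space $(\Om,\mathcal F,(\mathcal F_t),\IP)$, and let $\mu$ be the law of
$$
X_t=X_0+\int_0^tb_u\,du+\int_0^t\sigma_u\,dW_u\qquad(t\in[0,1]).
$$
The coefficients $b$ and $\sigma$ are progressively measurable, with values in $\IR^d$ and $\IR^{d\times d}$. Noise of any other dimension is covered too: after a change of $W$ on an extension of $\Om$, one may replace $\sigma$ by $(\sigma\sigma^\top)^{1/2}$. Vectors carry the Euclidean norm and matrices the operator norm.

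Fix $q\in[1,\infty]$. For $q<\infty$ we take $E=L^q([0,1],\IR^d)$, and for $q=\infty$ we take $E=\IC:=\IC([0,1],\IR^d)$ with the supremum norm. Define $\beta$ by
$$
\frac1\beta=\frac12+\frac1q .
$$

\begin{assu}[M]
The random variable $\Lambda=|X_0|+\operatorname*{ess\,sup}_t(|b_t|+|\sigma_t|)$ has a finite moment of some order $\bar p>p$.
\end{assu}

This holds for every solution of a stochastic differential equation with measurable coefficients of linear growth and a fixed initial value. By the Burkholder--Davis--Gundy (BDG) inequality, it implies $\IE\|X\|_\infty^{\bar p}<\infty$. We shall prove three theorems.

\begin{theo}\label{main}
There is a continuous function $\kappa_q:\IR^{d\times d}\to[0,\infty)$, homogeneous of degree one and vanishing only at $0$, with the following property. For every $p\ge1$, every $X$ satisfying (M) and each of the three choices of $T_n$,
$$
\sqrt{\log n}\;T_n\longrightarrow \IE\bigl[\|\kappa_q(\sigma)\|_{L^\beta[0,1]}^p\bigr]^{1/p}\qquad\text{in }L^p(\IP).
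$$
\end{theo}

\begin{theo}\label{const}
One has
$$
\kappa_2(s)=\frac{4\sqrt\pi}{\Gamma(1/4)^2}\,\operatorname{tr}\sqrt{ss^\top}=0.5393\ldots\cdot\operatorname{tr}\sqrt{ss^\top}.
$$
\end{theo}

\begin{theo}\label{gauss}
Let $\mu$ be a centered Gaussian measure on a Hilbert space, with covariance eigenvalues $\lambda_k\sim ck^{-\alpha}$, where $c>0$ and $\alpha>1$. For $p=2$,
$$
\IE[T_n^2]\sim\frac{2cA_\alpha^\alpha}{\alpha-1}\,(\log n)^{1-\alpha},\qquad\text{where }
A_\alpha=\int_0^1\Bigl(\frac\rho{1-\rho^2}\Bigr)^{1-1/\alpha}d\rho .
$$
\end{theo}

The quadratic quantization error of $W$ in $L^2[0,1]$ is equivalent to $\sqrt2\,d/(\pi\sqrt{\log n})$. So independent sampling loses exactly the factor $A_2=1.1981\ldots$, the arithmetic-geometric mean of $1$ and $\sqrt2$. For $q\ne2$ we obtain a variational formula for $\kappa_q$, but no closed form.

Our strategy is taken from \cite{Der04}. There, everything that distinguishes the diffusion from a Wiener process is stored in side information of negligible rate. One shows that conditioning on this information does not affect the problem for the Wiener process, and a rate allocation problem remains.

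In that paper the conditioning produces a drift, which is coded separately and added to the reconstruction. We cannot do so, since both partners of a matched pair must have the law $\mu$. Instead, we proceed in three steps:
\begin{enumerate}
\item cut $[0,1]$ into short blocks, and couple two Wiener processes symmetrically on each block;
\item record the drift and the error made by freezing $\sigma$ in side information $Z$ of small rate;
\item modify the coupling on a small proportion of the blocks, so that both partners have the same value of $Z$.
\end{enumerate}
The third step takes the place of Dereich's enlargement of filtration.

Section \ref{s2} reduces the three problems to one about couplings with bounded density. Section \ref{s3} supplies the side information, Section \ref{s4} the coupling on one block, and Section \ref{s5} the decoupling lemma. Upper and lower bounds near a frozen diffusion coefficient follow in Sections \ref{s6} and \ref{s7}. They are combined in Section \ref{s8}, and the constants are computed in Section \ref{s9}.

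\section{Samples and couplings with bounded density}\label{s2}

In this section $E$ is arbitrary and $\mu$ has a finite moment of order $\bar p>p$. We compare $T_n$ with a transport problem under a capacity constraint, in the sense of \cite{KM15}. The argument is of the soft covering type introduced by \cite{Wyn75}; see also \cite{SLY15}.

\begin{lemma}\label{low}
There is a random probability measure $\Pi_n$ on $E^2$ with first marginal $\mu_n$ such that $T_n^p=\int\|x-y\|^p\,d\Pi_n$. Its mean $\pi_n=\IE\Pi_n$ has both marginals equal to $\mu$ and satisfies $\pi_n\le n\,\mu\otimes\mu$.
\end{lemma}

\begin{proof}
Take a measurably chosen optimal plan, or the uniform distribution on the edges of an optimal matching or tour. In the three cases $\Pi_n$ is dominated by
$$
\sum_i\delta_{X^{(i)}}\otimes\mu,\qquad \frac1n\sum_{i,j}\delta_{(X^{(i)},Y^{(j)})},\qquad\frac1n\sum_{i\ne j}\delta_{(X^{(i)},X^{(j)})},
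$$
respectively. Now take expectations.
\end{proof}

Let $\varrho$ be a finite measure on a product space with marginals $\varrho_1,\varrho_2$, and let $\nu_1,\nu_2$ be probability measures on the factors. By \emph{thinning} $\varrho$ we mean multiplying it by $(1\wedge\frac{d\nu_1}{d\varrho_1}(x))(1\wedge\frac{d\nu_2}{d\varrho_2}(y))$. The new marginals are at most $\nu_1$ and $\nu_2$. The mass lost is at most the sum of the masses of $(\varrho_1-\nu_1)_+$ and $(\varrho_2-\nu_2)_+$.

\begin{lemma}\label{up}
Let $a,c,B>0$. Suppose that for all large $r$ there is a symmetric measure $\pi_r\le2e^r\mu\otimes\mu$ with marginal at most $\mu$, mass at least $1-e^{-cr}$, and $\int\|x-y\|^p\,d\pi_r\lesssim Br^{-a}$. Then $\IE[T_n^p]\lesssim B(\log n)^{-a}$.
\end{lemma}

\begin{proof}
Put $r=\log n-\sqrt{\log n}$ and let $f$ be the density of $\pi_r$. Let $\nu$ be either $\mu$ or the empirical measure of $Y^{(1)},\dots,Y^{(n)}$. The random measure $f\cdot(\mu_n\otimes\nu)$ has mean $\pi_r$.

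For $\mu$-almost every $x$, the variable $\int f(x,y)\,\nu(dy)$ has mean at most $1$ and variance at most $2e^r/n$. The same is true with $\mu_n$ in place of $\nu$. As $\mu_n$ and $\nu$ are independent, thinning to marginals at most $\mu_n$ and $\nu$ loses an expected mass of at most $2\sqrt{2e^r/n}$.

Complete the thinned measure to a coupling of $\mu_n$ and $\nu$. The expected mass $m_n$ of the added part decays faster than any power of $\log n$. By H\"older's inequality its expected cost is $O(m_n^{1-p/\bar p})$. This settles the first problem and, by Birkhoff's theorem, the second.

For the third, form $l=\lfloor e^{\sqrt{\log n}}\rfloor$ groups of $n'=\lfloor n/l\rfloor$ sample points, and match consecutive groups optimally. We obtain $n'$ disjoint chains and fewer than $l$ unused points. At most $n'+l$ further edges join them into a tour. By H\"older's inequality these edges contribute $O(((n'+l)/n)^{1-p/\bar p})$ to $\IE[T_n^p]$. Since $\log n'\sim\log n$, the claim follows from the bipartite case.
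\end{proof}

\section{H\"older continuity of the remainder and its coding complexity}\label{s3}

For $x\in\IC$ and an interval $I\subset[0,1]$, put
$$
h_I(x)=|I|^{-1/6}\sup_{u,t\in I,\ u\ne t}\frac{|x_t-x_u|}{|t-u|^{1/3}} .
$$
The oscillation of $x$ on $I$ is at most $h_I(x)\sqrt{|I|}$. We also use the seminorm $H_K(x)=(K^{-1}\sum_Ih_I(x)^8)^{1/8}$, where the sum runs over the partition of $[0,1]$ into $K$ equal intervals.

\begin{lemma}\label{rem}
There is a constant $c_0=c_0(d)$ with the following property. Let $s:[0,1]\to\IR^{d\times d}$ be bounded, measurable and deterministic, and put $N=X-\int_0^\cdot s\,dW$. Along any deterministic partitions of $[0,1]$ with mesh tending to zero,
$$
\sum_I|I|\,h_I(N)^8\le c_0\|\sigma-s\|_{L^8}^8+o_\IP(1).
$$
\end{lemma}

\begin{proof}
Truncating $b$ and $\sigma$ at level $y$ does not change $X$ on $\{\Lambda\le y\}$. So we may assume that they are bounded.

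For $G=\int_0^\cdot\psi\,dW$, the inequality of \cite{GRR70} and the BDG inequality give
$$
\IE\,h_{[0,1]}(G)^8\le C\iint_{u<t}\frac{(t-u)^3\int_u^t\IE|\psi_v|^8\,dv}{(t-u)^{8/3+2}}\,du\,dt\le C'\int_0^1\IE|\psi_v|^8\,dv ,
$$
as in Section 3 of \cite{Der04}. The same argument works for all higher exponents. Rescale this estimate to $I$ and apply it conditionally on $\mathcal F_{\min I}$. The drift contributes $O(\sqrt{|I|})$ to $h_I(N)$. Hence
$$
\zeta_I=h_I(N)^8-\frac{c_0}{|I|}\int_I|\sigma-s|^8
$$
has conditional mean at most $O(|I|^4)$ and a bounded second moment. The martingale sum $\sum_I|I|(\zeta_I-\IE[\zeta_I|\mathcal F_{\min I}])$ therefore tends to zero in $L^2$.
\end{proof}

\begin{lemma}\label{cover}
There is a constant $c_1=c_1(d)\ge1$ such that, for all $K\in\IN$, $\eta>0$ and $\theta\in(0,1]$, the set
$$
\{x\in\IC:|x_0|\le\eta K,\ H_K(x)\le\eta\theta\}
$$
is covered by at most $(3K^2)^d\exp(c_1\sqrt\theta\,K)$ closed sets of diameter at most $c_1\eta/\sqrt K$ in the supremum norm.
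\end{lemma}

\begin{proof}
Treating the coordinates separately and rescaling, we may assume $d=\eta=1$. Put $y=\sqrt K\,x$. Cut each of the $K$ intervals $I$ into $n_I=1+\lfloor h_I(x)^3\rfloor$ equal pieces. Then $\sum_I(n_I-1)\le\theta K$, and $y$ oscillates by at most $1$ on each piece. The sum of these oscillations is at most
$$
\sum_Ih_I(x)n_I^{2/3}\le\sum_I\bigl(h_I(x)+h_I(x)^3\bigr)\le2\theta K .
$$

We track $y$ by an integer $z$, initially the one nearest to $y_0$. At the end of a piece, if $|y-z|\ge1$, we reset $z$ to the integer nearest to $y$. Then $|y-z|\le2$ at all times, and a reset changes $z$ by at most $2$. Before each reset, $y$ has moved by at least $1/2$ since $z$ was last set. So there are at most $4\theta K$ resets.

The initial value of $z$ has at most $3K^2$ possibilities. There are at most $\binom{K+\lfloor\theta K\rfloor}{K}$ vectors $(n_I)$. The resets are described by a word in $\{0,\pm1,\pm2\}^{2K}$ with at most $4\theta K$ nonzero letters. The last two counts are both at most $\exp(C\sqrt\theta\,K)$.
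\end{proof}

The following rough estimate also appears in \cite{HY26}. We need it only for uniform integrability.

\begin{lemma}\label{rough}
Let $p<p'<\bar p$. For large $r$ there is a set $\mathcal C_r\subset\IC$ of at most $e^{r/2}$ points with $\IE[\min_{x\in\mathcal C_r}\|X-x\|_\infty^{p'}]=O(r^{-p'/2})$.
\end{lemma}

\begin{proof}
Let $K=\lfloor r/(4c_1)\rfloor$ and $H=1\vee|X_0|\vee H_K(X)$. Truncation as in Lemma \ref{rem} gives $\IP(H>x)\le\IP(\Lambda>y)+C_k(y/x)^k$ for $x>y\ge1$ and all $k\ge8$. Taking $y=x^{1-\eps}$ with $\eps$ small and $k$ large, we see that $\IE H^{p'}$ is bounded in $K$.

Apply Lemma \ref{cover} with $\theta=1$ and $\eta=1,2,4,\dots,2^K$. Let $\mathcal C_r$ consist of $0$ and one point from each covering set. On $\{H\le2^K\}$ the error is at most $2c_1H/\sqrt K$. The complement has exponentially small probability, and there the error is at most $\|X\|_\infty$.
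\end{proof}

\section{Coupling two Wiener processes on one block}\label{s4}

Let $\gamma$ be the law of $W$ on $[0,1]$. For a finite measure $\pi$ with density $f$ with respect to $\gamma\otimes\gamma$, put
$$
J(\pi)=\int\log(1+f)\,d\pi .
$$
If there is no density, put $J(\pi)=\infty$. We use the same notation when $\gamma$ is replaced by a discrete law $\nu$.

The function $f\mapsto f\log(1+f)$ is increasing and convex. Hence $J$ is monotone and convex, and it does not increase when both coordinates and $\gamma$ are pushed forward by a map. If $\pi+\pi'$ has mass at most one, then $J(\pi+\pi')\le J(\pi)+J(\pi')+1$. For a probability measure $\pi$ with relative entropy $\KL(\pi)$ with respect to the product measure, one has $\KL(\pi)\le J(\pi)\le\KL(\pi)+1$.

Let $R>0$ and $\tau\in(0,1)$. We call a measure $\pi$ of mass at most one \emph{$(R,\tau)$-admissible} if $J(\pi)\le R+1$ and both marginals differ from $\gamma$ by at most $\tau$ in variation norm. With $\|x\|_*=\min_{g\in\IR^d}\|x+g\|$, define
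$$
\kappa_{R,\tau}(s)=\sqrt R\,\inf_{\pi\text{ admissible}}\bigl\|\,\|s(w-w')\|_*\bigr\|_{L^q(\pi(dw,dw'))}.
$$

By the \emph{length} of a countable partition of Wiener space, taken up to a null set, we mean $(\sum_a\gamma(a)\log^2\gamma(a))^{1/2}$, where $a$ runs over the cells. The length dominates the entropy.

\begin{lemma}\label{cells}
Let $d=1$ and $K\ge1$. There is a partition of length at most $c_2K$ whose cells have diameter at most $K^{-1/2}$ in the supremum norm. Here $c_2$ is a universal constant.
\end{lemma}

\begin{proof}
Use the L\'evy--Ciesielski expansion, counting the linear term to level $0$. With $v_j=2^j/K$, round the standard normal coefficients of level $j$ to the nearest multiple of $t_j=\min(v_j,v_j^{1/4})$. Almost surely only finitely many rounded coefficients are nonzero. The resulting cells have diameter at most $C\sum_j2^{-j/2}t_j\le C'K^{-1/2}$.

Rounding one coefficient with step $t$ gives a partition of length at most $C(1+\log(1/t))$ for $t\le1$, and at most $Ce^{-t^2/20}$ for $t\ge1$. By independence and the triangle inequality, the total length is $O(K)$. Finally, replace $K$ by a constant multiple.
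\end{proof}

Couple $w$ and $w'$ as conditionally independent copies given a common cell of such a partition, with $K$ a small multiple of $R$. This shows that there are $R_1$ and $C_1$, depending only on $d$, such that
\begin{equation}\label{bd}
\kappa_{R,\tau}(s)\le C_1|s|\qquad(R\ge R_1).
\end{equation}
From now on $R\ge R_1$. The function in Theorem \ref{main} will be
\begin{equation}\label{kap}
\kappa_q(s)=\sup_{R\ge R_1,\ \tau\in(0,1)}\kappa_{R,\tau}(s).
\end{equation}

Admissible measures cannot be concatenated, because their marginals are inexact and the endpoints are free. The next lemma removes both defects. We write $[\,\cdot\,]$ for rounding to the lattice $R^{-2}\IZ^d$.

\begin{lemma}\label{pin}
For $M\ge1$ and $\eps\in(0,1)$ there are $\tau$, $R_0$ and $c_3\ge1$ such that the following holds for all $R\ge R_0$ and $|s|\le M$. There are a partition of length at most $c_3R$, with cell probabilities $\nu$, and a symmetric coupling $\pi$ of $\nu$ with itself, such that
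\begin{itemize}
\item[(i)] $J(\pi)\le(1+\eps)R$;
\item[(ii)] if $a=a'$ or $\pi(a,a')>0$, then $[w_1]=[w_1']$ for all $w\in a$, $w'\in a'$;
\item[(iii)] the function $\Delta(a,a')=\sqrt R\,\sup_{w\in a,\,w'\in a'}\|s(w-w')\|$ satisfies
$$
\Delta(a,a)\le\eps\qquad\text{and}\qquad\|\Delta\|_{L^q(\pi)}\le\kappa_{R,\tau}(s)+4\eps .
$$
\end{itemize}
\end{lemma}

\begin{proof}
By rotation invariance we may assume $s=\operatorname{diag}(s_1,\dots,s_d)$ with $s_i\ge0$. Call coordinate $i$ \emph{large} if $s_i\ge R^{-1/4}$. We shall choose first a small $\eta\in(0,1/3)$, then $\tau$, and then $R_0$, all depending only on $M,\eps,d,q$.

1.) Take an admissible $\pi^0$ for which $D=\|\,\|s(v-v')\|_*\|_{L^q(\pi^0(dv,dv'))}$ satisfies $\sqrt R\,D\le\kappa_{R,\tau}(s)+\eps/2$. Let $x$ be the projection of $s(v-v')+g$ onto the large coordinates, where $g=g(v,v')$ is a minimizing constant.

If $q=\infty$, put $t_0=1-t_1=\eta$. If $q<\infty$, we use $\int_{\eta^2}^\eta dt/t=\log(1/\eta)$ to find deterministic times with $t_0,1-t_1\in[\eta^2,\eta]$ and
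$$
t_0\int|x_{t_0}|^q\,d\pi^0\le\frac{D^q}{\log(1/\eta)},\qquad
(1-t_1)\int|x_{t_1}|^q\,d\pi^0\le\frac{D^q}{\log(1/\eta)} .
$$

The \emph{core} of a path consists of the increments of its large coordinates on $[t_0,t_1]$. Let $w$ and $w'$ have the cores of $v$ and $v'$. Take all other increments of both paths from one independent Wiener process. Then add constant drifts to the large coordinates of $w'$ on $[0,t_0]$ and on $[t_1,1]$, such that $s(w-w')$ equals $x_{t_0}$ at time $t_0$ and $w_1=w_1'$. Denote the resulting distribution of $(w,w')$ by $\varrho$.

The path $s(w-w')$ agrees with $x$ on $[t_0,t_1]$ and goes linearly to $0$ on either side. By (\ref{bd}), for small $\eta$,
\begin{equation}\label{dist}
\sqrt R\,\bigl\|\,\|s(w-w')\|\,\bigr\|_{L^q(\varrho)}\le\Bigl(1+\frac2{\log(1/\eta)}\Bigr)^{1/q}\sqrt R\,D\le\kappa_{R,\tau}(s)+\eps .
\end{equation}
The added drift has Cameron--Martin norm at most $R^{1/4}\eta^{-1}(|x_{t_0}|+|x_{t_1}|)$. The integral of this bound under $\pi^0$ is at most $2\eta^{-3}R^{1/4}D=O(R^{-1/4})$. Apply Pinsker's inequality conditionally on $(v,v')$. It follows that both marginals of $\varrho$ are within $\tau+O(R^{-1/4})$ of $\gamma$.

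2.) Partition the rescaled increments of each coordinate on each of the three intervals by Lemma \ref{cells}. For coordinate $i$ and an interval of length $l$, use $K=1\vee(9dls_i^2R/\eps^2)$. Refine the product partition by the value of $[w_1]$, which takes $O(R^{2d})$ values on each product cell. The final partition satisfies $\Delta(a,a)\le\eps$. Its length is at most $c_3R$, with $c_3$ depending only on $M,\eps,d$.

Write a cell as $a=(a_{\rm c},a_{\rm o})$, where $a_{\rm c}$ describes the core and $a_{\rm o}$ contains the other data. For small $\eta$ and large $R$, the conditional entropy under $\nu$ satisfies
$$
H(a_{\rm o}\,|\,a_{\rm c})\le C(d)\Bigl(\frac{\eta M^2R+\sqrt R}{\eps^2}+\log R\Bigr)\le\frac{\eps R}4 .
$$

3.) Map $\varrho$ to pairs of cells, and thin the image to a measure $\pi'$ with marginals at most $\nu$. Its missing mass is $m\le3\tau+O(R^{-1/4})$. Let $f_{\rm c}$ be the density of the distribution of $(a_{\rm c},a'_{\rm c})$ under $\varrho$. This distribution is an image of $\pi^0$. The density of $\pi'$ with respect to $\nu\otimes\nu$ is at most
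$$
\frac{f_{\rm c}(a_{\rm c},a_{\rm c}')}{\nu(a_{\rm o}|a_{\rm c})\,\nu(a'_{\rm o}|a'_{\rm c})}.
$$
Since the marginals of $\pi'$ are at most $\nu$, we get
$$
J(\pi')\le J(\pi^0)+2H(a_{\rm o}\,|\,a_{\rm c})\le R+1+\eps R/2 .
$$

Symmetrize $\pi'$, which does not increase $J$. Both marginals now fall short of $\nu$ by the same measure $\nu'\le\nu$, of mass $m$. Put $\nu'$ on the diagonal and call the sum $\pi$. By the Cauchy--Schwarz inequality, the diagonal part has
$$
J\le\sum_a\nu'(a)\log\frac2{\nu(a)}\le\sqrt m\,(1+c_3R).
$$
This gives (i) for small $\tau$ and large $R$. Property (ii) holds by construction. Property (iii) follows from (\ref{dist}): passing to cells adds at most $2\eps$, and the diagonal adds at most $\eps$.
\end{proof}

\section{Decoupling from the side information}\label{s5}

We now show that a symmetric product coupling can be made to respect arbitrary side information of small rate. The proof reduces the problem to the discrete cube, where we use a weak form of the diameter theorem of \cite{Kle66}. Related statements on correlated pairs that hit the same set were obtained by \cite{HHM18}.

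Let $\xi=(\xi_1,\dots,\xi_K)$ be independent discrete random variables on $\Om$, with laws $\nu_i$. Let $\pi_i=f_i\cdot(\nu_i\otimes\nu_i)$ be symmetric couplings of $\nu_i$ with itself, and put $\nu=\bigotimes_i\nu_i$ and $\pi=\bigotimes_i\pi_i$. We write the atoms of $\pi$ as $a=(a_i^0,a_i^1)_{i\le K}$.

\begin{lemma}\label{dec}
Let $Z$ be a random variable on $\Om$ with at most $L$ values, and let $\lambda\in(0,1)$. Let $\cG$ be a set of atoms of $\pi$ that is invariant under exchanging $a_i^0$ and $a_i^1$, for each $i$. Suppose that
\begin{equation}\label{B}
\prod_{i\notin S}f_i(a_i^0,a_i^1)\prod_{i\in S}\frac1{\nu_i(a_i^0)}\le B\qquad\text{for all }a\in\cG\text{ and }|S|\le\lambda K .
\end{equation}
Then there is a symmetric measure $\Pi$ on $\Om^2$ such that
\begin{itemize}
\item its marginal is at most $\IP$, and $\Pi\le e^{3K}B\;\IP\otimes\IP$;
\item its mass is at least $\pi(\cG)-2Le^{-\lambda^2K/2}$;
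\item for $\Pi$-almost all $(\om,\om')$ one has $Z(\om)=Z(\om')$, and there is $a\in\cG$ with $\xi_i(\om)=a_i^0$ and $\xi_i(\om')\in\{a_i^0,a_i^1\}$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
1.) Call $u,u'\in\{0,1\}^K$ \emph{opposite} if they agree in at most $\lambda K$ places. We claim that a set $F$ without opposite points has uniform measure at most $e^{-\lambda^2K/2}$.

Indeed, the Hamming distance to $F$ vanishes on $F$ and exceeds $\lambda K$ on the antipodal image of $F$. On one of these two sets it deviates from its mean by at least $\lambda K/2$. The two sets have equal measure, so the bounded differences inequality gives the claim.

2.) Fix $a\in\cG$. Write $a^u=(a_i^{u_i})_{i\le K}$ and $P(z|x)=\IP(Z=z\,|\,\xi=x)$. Give the pair $(u,z)$ the capacity $2^{-K}P(z|a^u)$ if $P(z|a^u)\ge e^{-K}$, and capacity $0$ otherwise. The total capacity is at least $1-Le^{-K}$.

Consider nonnegative weights $m_a(u,u',z)$, symmetric in $u,u'$ and carried by opposite pairs, such that $\sum_{u'}m_a(u,u',z)$ never exceeds the capacity of $(u,z)$. Choose them with maximal total weight. For fixed $z$, the points $u$ with unused capacity contain no opposite pair, since otherwise a weight could be increased. By step 1, the total weight is at least $1-Le^{-K}-Le^{-\lambda^2K/2}$.

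Now define
$$
\Pi=\sum_{a\in\cG}\pi(a)\sum_{u,u',z}m_a(u,u',z)\;\IP(\,\cdot\,|\xi=a^u,Z=z)\otimes\IP(\,\cdot\,|\xi=a^{u'},Z=z).
$$
This measure is symmetric and has the asserted mass. The last property follows from the invariance of $\cG$. Under $\pi$ each $a^u$ has law $\nu$, so the marginal of $\Pi$ is at most
$$
\sum_u2^{-K}\sum_a\pi(a)\,\IP(\,\cdot\,|\xi=a^u)=\IP .
$$

3.) It remains to bound the density. Let $\xi(\om)=x$ and $\xi(\om')=x'$. The density of $\Pi$ at $(\om,\om')$ is at most
$$
e^{2K}\sum_{u,u'\text{ opposite}}2^{-K}\,\frac{\pi\{a\in\cG:a^u=x,\ a^{u'}=x'\}}{\nu(x)\,\nu(x')} .
$$
Let $S=\{i:u_i=u_i'\}$. By the invariance of $\pi$ and $\cG$, the numerator depends on $(u,u')$ only through $S$, so we may evaluate it for $u=0$. It is at most $\prod_{i\notin S}\pi_i(x_i,x_i')\prod_{i\in S}\nu_i(x_i)$. If it is nonzero, then $x_i=x_i'$ on $S$, and (\ref{B}) bounds the quotient by $B$. There are at most $4^K$ pairs $(u,u')$, so the density is at most $e^{2K}2^KB$.
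\end{proof}

\section{The upper bound near a frozen coefficient}\label{s6}

A \emph{step function} $s$ takes values $s_1,\dots,s_m\in\IR^{d\times d}$ on the $m$ equal subintervals $I_1,\dots,I_m$ of $[0,1]$, for some $m$. Put
$$
\Om(s,\delta)=\{\|\sigma-s\|_{L^8}\le\delta\}.
$$
On $\Om^2$ we write $X=X(\om)$ and $X'=X(\om')$, and similarly for other variables. In this section and the next, it is essential that $\delta$ depends neither on $s$ nor on the process $X$.

\begin{propo}\label{U}
For $M\ge1$ and $\eps_0>0$ there are $R,\tau$ and $\delta>0$, with $R$ as large as we wish, such that the following holds. Let $s$ be a step function bounded by $M$, and let $A\subset\Om(s,\delta)$ be an event. Then there are symmetric measures $\Pi_r\le e^r\,\IP\otimes\IP$ with marginal at most $\IP(\cdot\cap A)$ and mass tending to $\IP(A)$ as $r\to\infty$, such that
$$
\sqrt r\,\|X-X'\|\le\|\kappa_{R,\tau}(s)\|_{L^\beta}+\eps_0\qquad\Pi_r\text{-almost everywhere.}
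$$
\end{propo}

\begin{proof}
Let $\eps\in(0,1)$, and take $\tau,R_0,c_3$ from Lemma \ref{pin}. Put $\lambda=(\eps/(2c_3))^2$. Let $R\ge R_0$ be large in terms of $M$ and $\eps$. Below, $C$ depends only on $M,\eps,d,q$.

1.) We first allocate the rate. Put $g=\kappa_{R,\tau}(s)+7\eps$, with value $g_j$ on $I_j$, and let
$$
G=\|g\|_{L^\beta},\qquad\varphi_j=(g_j/G)^\beta .
$$
The numbers $\varphi_j$ have average $1$, and $1/C\le\varphi_j\le C$ by (\ref{bd}). Cut $I_j$ into $K_j=\lceil\varphi_jr/(mR)\rceil$ equal blocks. Their length $\ell_j$ is at most $R/(\varphi_jr)$ and is equivalent to this bound. The total number of blocks is $K\sim r/R$.

Let $w^i$ be the increment process of $W$ on block $i$, rescaled to have law $\gamma$. For a block in $I_j$, apply Lemma \ref{pin} to $s_j$, and denote the resulting objects by $\nu_i,\pi_i,\Delta_i$. Let $\xi_i$ be the cell that contains $w^i$.

Let $\cG$ be the set of atoms of $\pi=\bigotimes_i\pi_i$ that satisfy the following conditions:
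\begin{gather*}
\sum_i\log\bigl(1+f_i(a_i^0,a_i^1)\bigr)\le(1+2\eps)KR,\\
\sum_i\bigl(\log^2\nu_i(a_i^0)+\log^2\nu_i(a_i^1)\bigr)\le4c_3^2KR^2,\\
\Bigl(\frac1{K_j}\sum_{i\text{ in }I_j}\Delta_i(a_i^0,a_i^1)^q\Bigr)^{1/q}\le g_j-2\eps\qquad(j\le m).
\end{gather*}
For $q=\infty$ the last mean is a maximum. By the law of large numbers in each $I_j$, we have $\pi(\cG)\to1$. The set $\cG$ has the invariance required in Lemma \ref{dec}. By the Cauchy--Schwarz inequality and the choice of $\lambda$, condition (\ref{B}) holds with $B=e^{(1+3\eps)KR}$.

2.) Next we construct the side information. Let $V$ start at $0$ and be linear on each block, with increment $\sqrt{\ell_j}\,s_j(w^i_1-[w^i_1])$ over block $i$ in $I_j$. Write
$$
X=U+(N+V),\qquad U=\int_0^\cdot s\,dW-V,\qquad N=X-\int_0^\cdot s\,dW .
$$
The slope of $V$ on $I_j$ is at most $CR^{-2}\ell_j^{-1/2}$. Hence $H_{\lceil r\rceil}(V)\le CR^{-5/2}$ for large $r$.

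Put $\theta=(\lambda^2/(4c_1R))^2$. Since $R$ is large, $CR^{-5/2}\le\eps\theta/3$. Define $\delta$ by $c_0^{1/8}\delta=\eps\theta/3$. By Lemma \ref{rem},
$$
\IP\bigl(A\cap\{H_{\lceil r\rceil}(N+V)>\eps\theta\}\bigr)\to0 .
$$
Apply Lemma \ref{cover} with parameters $\lceil r\rceil$, $\eps$ and $\theta$. On $A$, let $Z\ge1$ be the index of the first covering set that contains $N+V$. Put $Z=0$ outside $A$, or if there is no such set. Then $\IP(Z\ne0)\to\IP(A)$, and $Z$ has at most $L=\exp((1+o(1))\lambda^2K/4)$ values.

3.) Apply Lemma \ref{dec}, and restrict the resulting measure to $\{Z=Z'\ne0\}$. The marginal is then at most $\IP(\cdot\cap A)$, and the mass tends to $\IP(A)$. For $R>3/\eps$ and large $r$, the density is at most $e^{(1+4\eps)r}$.

Consider a coupled pair. Since $Z=Z'\neq0$,
$$
\|(N+V)-(N'+V')\|\le c_1\eps/\sqrt r .
$$
By Lemma \ref{pin}(ii), $U-U'$ vanishes at all endpoints of blocks. On block $i$ in $I_j$, in rescaled time $t\in[0,1]$, it equals
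$$
\sqrt{\ell_j}\,s_j\bigl(w^i_t-w'^{\,i}_t-t(w^i_1-w'^{\,i}_1)\bigr).
$$
Here $|w^i_1-w'^{\,i}_1|\le\sqrt d\,R^{-2}$. By Lemma \ref{pin}(iii), this function has norm at most $\sqrt{\ell_j/R}\,(\Delta_i(a_i^0,a_i^1)+2\eps)$, whether $\xi_i'=a_i^0$ or $\xi_i'=a_i^1$. The last condition on $\cG$ now gives
$$
\sqrt r\,\|U-U'\|\le\|g\,\varphi^{-1/2}\|_{L^q}=G .
$$

Finally, replace $r$ by $r/(1+4\eps)$. We obtain the bound
$$
\sqrt r\,\|X-X'\|\le\sqrt{1+4\eps}\,\bigl(\|\kappa_{R,\tau}(s)+7\eps\|_{L^\beta}+c_1\eps\bigr).
$$
By (\ref{bd}), this proves the claim if $\eps$ is small in terms of $M$ and $\eps_0$.
\end{proof}

\section{The lower bound near a frozen coefficient}\label{s7}

For the converse we condition on the event that the two paths are close, and split the relative entropy among the blocks. This is a familiar route to strong converses; see \cite{TW20}. We use that relative entropy is convex, and that it is superadditive when the reference measure is a product.

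\begin{propo}\label{L}
For $M\ge1$, $\eps_0>0$, $R\ge R_1$ and $\tau\in(0,1)$ there is $\delta>0$ such that the following holds. Let $s$ be a step function bounded by $M$. Suppose that, along a sequence $r\to\infty$, there are measures $\Pi_r\le e^r\,\IP\otimes\IP$ on $\Om(s,\delta)^2$, with marginals at most $\IP$ and mass at least $\alpha>0$, such that $\sqrt r\,\|X-X'\|\le D$ almost everywhere. Then
$$
D\ge\|\kappa_{R,\tau}(s)\|_{L^\beta}-\eps_0 .
$$
\end{propo}

\begin{proof}
Let $\eps\in(0,1)$, and let $\IQ$ be the normalization of $\Pi_r$. Let $r_j$ be the relative entropy of the $\IQ$-law of the increments of $(W,W')$ on $I_j$, with respect to their law under $\IP\otimes\IP$. Then $\sum_jr_j\le r+\log(1/\alpha)$.

Cut $I_j$ into $K_j=\lceil(r_j+\eps r/m)/R\rceil$ blocks of equal length $\ell_j$. These partitions are deterministic, their mesh tends to zero, and
\begin{equation}\label{rate}
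\frac1m\sum_j\frac R{\ell_j}=R\sum_jK_j\le(1+\eps)r+O(1).
\end{equation}

Choose a block $I$ of $I_j$ uniformly and independently, and let $(w,w')$ be the rescaled increments of $(W,W')$ on it. The law of $(w,w')$ has relative entropy at most $r_j/K_j\le R$. The marginals of $\IQ$ are at most $\IP/\alpha$, so the laws of $w$ and of $w'$ have relative entropy at most $\log(1/\alpha)/K_j$ with respect to $\gamma$. By Pinsker's inequality they tend to $\gamma$ in variation.

Put $N=X-\int_0^\cdot s\,dW$. Call the block \emph{bad} if $h_I(N)\vee h_I(N')>\eps/\sqrt R$, and let $p_j$ be the probability of this event. Lemma \ref{rem} and the bound on the marginals of $\IQ$ give
$$
\frac1m\sum_jp_j\le2c_0\bigl(\delta\sqrt R/\eps\bigr)^8+o(1).
$$
Choose $\delta$ so small that, for large $r$, the proportion of indices with $p_j>\tau/2$ is at most $\eps/(C_1M)^\beta$.

For every other index $j$, the distribution of $(w,w')$ restricted to the event that the block is not bad is $(R,\tau)$-admissible for large $r$. On this event,
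$$
\sqrt{\ell_j}\,\|s_j(w-w')\|_*\le\ell_j^{-1/q}\|X-X'\|_{L^q(I)}+2\eps\sqrt{\ell_j/R}.
$$
Let $D_j$ be the $L^q$-norm of $|X_t-X_t'|$ under the product of $\IQ$ and the uniform distribution on $I_j$. Taking $L^q$-norms above, we find
$$
\kappa_{R,\tau}(s_j)-2\eps\le\sqrt{R/\ell_j}\;D_j .
$$

The $q$-mean of the $D_j$ is at most $D/\sqrt r$. Apply H\"older's inequality with $\frac1\beta=\frac12+\frac1q$ and (\ref{rate}), use (\ref{bd}) for the excluded indices, and let $r\to\infty$. The result is
$$
\|(\kappa_{R,\tau}(s)-2\eps)_+\|_{L^\beta}^\beta\le\eps+\bigl(\sqrt{1+\eps}\,D\bigr)^\beta .
$$
By (\ref{bd}), this gives the claim if $\eps$ is small in terms of $M$ and $\eps_0$.
\end{proof}

\section{The matching complexity of $X$}\label{s8}

Write $\kappa=\kappa_q$ for the function (\ref{kap}). It is homogeneous of degree one and satisfies $\kappa(s)\le C_1|s|$. By rotation invariance it depends on $s$ only through $ss^\top$.

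\begin{lemma}\label{cont}
Let $R,\tau,\delta$ be given by Proposition \ref{U} for $M$ and $\eps_0$. If $|s|,|s'|\le M$ and $|s-s'|\le\delta$, then
$$
\kappa(s')\le\kappa_{R,\tau}(s)+\eps_0 .
$$
Consequently $\kappa$ is continuous, and Propositions \ref{U} and \ref{L} hold with $\kappa$ in place of $\kappa_{R,\tau}$, for some $\delta=\delta(M,\eps_0)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{U} to $X=s'W$, the constant step function $s$ and $A=\Om$. To the resulting measures apply Proposition \ref{L}, with the step function $s'$ and arbitrary parameters $\eps_0',R',\tau'$. We get $\kappa_{R',\tau'}(s')-\eps_0'\le\kappa_{R,\tau}(s)+\eps_0$, which proves the inequality.

Since $\kappa_{R,\tau}\le\kappa$, continuity follows. The case $s'=s$ shows that $\kappa_{R,\tau}$ approximates $\kappa$ within $\eps_0$, uniformly on $\{|s|\le M\}$. As $\eps_0$ is arbitrary, the last assertion follows.
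\end{proof}

From now on we take $\sigma$ symmetric and nonnegative definite. Then $\sigma_t^2=d[X]_t/dt$, so $\sigma$, as an element of $L^8[0,1]$, is almost surely a Borel function of the path $X$. The same holds for
$$
\Theta=\|\kappa(\sigma)\|_{L^\beta}\le C_1\Lambda .
$$
Among the functions bounded by $M$, the step functions are dense in $L^8$, and $s\mapsto\|\kappa(s)\|_{L^\beta}$ is uniformly continuous in $L^8$. We first prove the upper bound in Theorem \ref{main}.

\begin{lemma}\label{upper}
$\limsup_n(\log n)^{p/2}\,\IE[T_n^p]\le\IE[\Theta^p]$.
\end{lemma}

\begin{proof}
Let $\eps>0$, and choose $M$ with $\IP(\Lambda>M)<\eps$. There are finitely many disjoint events $A_k$ of total probability at least $1-\eps$, and step functions $s^k$ bounded by $M$, such that $A_k\subset\Om(s^k,\delta(M,\eps))$ and $\|\kappa(s^k)\|_{L^\beta}\le\Theta+\eps$ on $A_k$.

Add the measures given by Proposition \ref{U}, which live on the disjoint sets $A_k^2$, and map the sum to path space. We obtain a symmetric measure below $e^r\mu\otimes\mu$, with cost at most $r^{-p/2}\IE[(\Theta+2\eps)^p]$. Its marginal falls short of $\mu$ by a measure $\mu'$, of mass at most $2\eps$ for large $r$.

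Consider the Voronoi cells $F$ of the set $\mathcal C_r$ from Lemma \ref{rough}. For each cell with $\mu'(F)\ge e^{-r}$, add the measure $\mu'|_F\otimes\mu'|_F/\mu'(F)$. Now the density is at most $2e^r$, and the missing mass is at most $e^{-r/2}$. By H\"older's inequality the added cost is at most $C\eps^{1-p/p'}r^{-p/2}$, with $C$ independent of $\eps$. Apply Lemma \ref{up} and let $\eps\to0$.
\end{proof}

The converse holds for all but a vanishing proportion of the matched pairs.

\begin{lemma}\label{lower}
Let $\pi_n\le n\,\mu\otimes\mu$ have both marginals equal to $\mu$. For every $\eps>0$,
$$
\pi_n\bigl(\sqrt{\log n}\,\|x-y\|\le\Theta(x)-\eps\bigr)\to0 .
$$
\end{lemma}

\begin{proof}
Put $r=\log n$, and lift $\pi_n$ to $\Om^2$ by evaluating its density at $(X,X')$. Both marginals of the lift equal $\IP$. Suppose that the event in the lemma has probability at least $\alpha>0$ along a subsequence.

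Choose $M$ with $\IP(\Lambda>M)<\alpha/2$. Take $\delta\le\delta(M,\eps/3)$ so small that $|\Theta-\|\kappa(s)\|_{L^\beta}|\le\eps/3$ on $\Om(s,\delta)\cap\{\Lambda\le M\}$, for all step functions $s$ bounded by $M$. Finitely many events $\Om(s,\delta/2)$ cover $\{\Lambda\le M\}$ up to probability $\alpha/4$. Hence, for one such $s$ and along a further subsequence, the event
\begin{equation}\label{ev}
\om\in\Om(s,\delta/2),\qquad\sqrt r\,\|X-X'\|\le\|\kappa(s)\|_{L^\beta}-2\eps/3
\end{equation}
has probability at least some $\alpha'>0$.

By Lusin's theorem there is a compact subset of $\IC$, of $\mu$-measure at least $1-\alpha'/4$, on which $\sigma\in L^8$ depends continuously on the path. On this set $\|\cdot\|$ induces the uniform topology, so the dependence is uniformly continuous for $\|\cdot\|$. If both paths lie in this set and $n$ is large, then (\ref{ev}) forces $\om'\in\Om(s,\delta)$.

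Thus the part of (\ref{ev}) inside $\Om(s,\delta)^2$ has probability at least $\alpha'/2$. Restricting the lift to this part contradicts Proposition \ref{L}, in the form given by Lemma \ref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Pi_n$ be as in Lemma \ref{low}, let $F_n$ be the event in Lemma \ref{lower}, and put $S_n=(\log n)^{p/2}T_n^p$. For every $c>0$,
$$
S_n\ge\int c\wedge(\Theta-\eps)_+^p\,d\mu_n-c\,\Pi_n(F_n).
$$
The last term tends to zero in mean, and the law of large numbers applies to the integral. Since $c$ and $\eps$ are arbitrary, $(\IE[\Theta^p]-S_n)_+\to0$ in mean. Together with Lemma \ref{upper}, this gives $S_n\to\IE[\Theta^p]$ in $L^1$, and hence the asserted convergence.

It remains to show that $\kappa(s)>0$ for $s\ne0$. Take $X=sW$. By Lemma \ref{low} and the classical small ball estimate for the Wiener process (see \citealp{LS01}), there is $c>0$ such that, for small $\eps$,
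$$
\pi_n(\|x-y\|\le\eps)\le n\,\IP\bigl(\sqrt2\,\|sW\|_{L^1}\le\eps\bigr)\le n\,e^{-c/\eps^2}.
$$
The choice $\eps^2=c/(2\log n)$ gives $\kappa(s)\ge\sqrt{c/2}$.
\end{proof}

\section{The matching constant in Hilbert spaces}\label{s9}

Let $\mu$ be as in Theorem \ref{gauss}. Denote by $\Sigma(R)$ the infimum of $\int\|x-y\|^2\,d\pi$ over all couplings $\pi$ of $\mu$ with itself that have relative entropy at most $R$ with respect to $\mu\otimes\mu$. As usual for such entropic transport problems, the minimizer is Gaussian.

\begin{lemma}\label{sig}
As $R\to\infty$,
$$
\Sigma(R)\sim\frac{2cA_\alpha^\alpha}{\alpha-1}\,R^{1-\alpha}.
$$
\end{lemma}

\begin{proof}
Let $\rho_k$ be the correlation of the $k$-th Karhunen--Lo\`eve coordinates of $x$ and $y$. The cost equals $\sum_k2\lambda_k(1-\rho_k)$. By superadditivity and the maximal entropy property of Gaussian laws, the relative entropy is at least $-\frac12\sum_k\log(1-\rho_k^2)$. Equality holds if the pairs of coordinates are Gaussian and independent.

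For $\theta>0$, the convex function $2\lambda_k(1-\rho)-\frac\theta2\log(1-\rho^2)$ is minimal when $\rho/(1-\rho^2)=2\lambda_k/\theta$. The Gaussian coupling with these correlations is therefore optimal for its own relative entropy $R$. As $\theta$ varies, $R$ runs through $(0,\infty)$.

Put $L=(2c/\theta)^{1/\alpha}$, and relate $v>0$ and $\rho\in(0,1)$ by $\rho/(1-\rho^2)=v^{-\alpha}$. As $\theta\to0$, the sums become Riemann sums in $v=k/L$. Dominated convergence and integration by parts give
\begin{align*}
R&\sim L\int_0^\infty-\tfrac12\log(1-\rho^2)\,dv=L\int_0^1v^{1-\alpha}\,d\rho=LA_\alpha,\\
\Sigma(R)&\sim L\theta\int_0^\infty(1-\rho)\,v^{-\alpha}\,dv=\frac{L\theta}{\alpha-1}\int_0^1v^{1-\alpha}\,d\rho=\frac{2cL^{1-\alpha}A_\alpha}{\alpha-1}.
\end{align*}
Eliminating $L$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Lemma \ref{low} gives $\IE[T_n^2]\ge\Sigma(\log n)$. For the upper bound, let $f$ be the density of the optimal Gaussian coupling for $R$. Under this coupling,
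$$
\log f=R+\frac12\sum_k\rho_k(U_k^2-V_k^2)
$$
with independent standard normal variables $U_k,V_k$. For $t\in(0,1)$ it follows that
$$
\IE\,e^{t(\log f-R)}=\prod_k(1-t^2\rho_k^2)^{-1/2}\le e^{t^2R}.
$$
So $\{\log f>(1+2t)R\}$ has probability at most $e^{-t^2R}$. Remove this symmetric set, apply Lemma \ref{up} with $r=(1+2t)R$, and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
Let $q=2$, and let $s\ne0$ have singular values $s_1,\dots,s_d$. Then $\|sw\|_*$ is the $L^2$-norm of $sw$ minus its time average. Under $\gamma$ this Gaussian vector has the eigenvalues $s_i^2/(\pi k)^2$, for $i\le d$ and $k\in\IN$. After ordering, they satisfy the hypothesis of Lemma \ref{sig} with $\alpha=2$ and $c=(\sum_is_i)^2/\pi^2$.

Couplings of the law of this vector lift to couplings of $\gamma$ with the same relative entropy. Hence $\kappa_{R,\tau}(s)^2\le R\,\Sigma(R)$. Since $R$ may be taken arbitrarily large in Lemma \ref{cont}, we get $\kappa_2(s)^2\le\lim_RR\,\Sigma(R)$.

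Conversely, fix $R$ and let $\tau\to0$. Nearly optimal admissible measures are tight, because their marginals converge to $\gamma$. Every weak limit is a coupling of $\gamma$ with itself. By lower semicontinuity of the relative entropy and of the cost, $\kappa_2(s)^2\ge R\,\Sigma(R+1)$. Therefore
$$
\kappa_2(s)=\frac{\sqrt2\,A_2}{\pi}\sum_{i=1}^ds_i .
$$
Finally, $A_2=\frac12B(\frac34,\frac12)=(2\pi)^{3/2}/\Gamma(1/4)^2$.
\end{proof}

\end{document}
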